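\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\kk}{\Bbbk}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Lt}{\widetilde{L}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}

\title{\textsf{An elementary proof of the Ardila--Boocher theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ardila and Boocher showed that the matroid of a linear space $L\subset\Aff^n$ governs the equations, initial ideals, degrees, and Betti numbers of its closure in $(\PP^1)^n$. We give a short proof of their whole theorem. The initial ideals come from one substitution and one basis of minimum weight, with no degree computation. The Betti numbers and the Cohen--Macaulay property come from two matching bounds on the homological degree of a syzygy, with no simplicial homology. The proof works over any field and extends to affine subspaces.
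\end{abstract}

\section{\textsf{Introduction.}}

A linear space $L\subset\Aff^n$ can be compactified by letting each coordinate go to infinity separately. The result is a variety $\Lt\subset(\PP^1)^n$, now often called a \emph{matroid Schubert variety}. Its equations are no longer linear, but they are still controlled by linear algebra:

\begin{theorem}[Ardila--Boocher \cite{AB}]\label{thm:summary}
The matroid of $L$ determines the $\ZZ^n$-multidegree of $\Lt$, the number of minimal generators of $I(\Lt)$, the set of initial ideals of $I(\Lt)$, and the multigraded Betti numbers of all of these ideals. The ideal $I(\Lt)$ and its initial ideals share the same Betti numbers, and they are all Cohen--Macaulay.
\end{theorem}

The purpose of this paper is to prove this result, in the precise form of Theorems \ref{thm:main}, \ref{thm:betti}, and \ref{thm:CM}, using only row reduction and textbook commutative algebra.

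The rest of this section gives the statements, an example, and a comparison with earlier proofs. Sections \ref{sec:matroids} and \ref{sec:algebra} list the background that we use. Section \ref{sec:initial} computes the initial ideals, and Section \ref{sec:proofs} completes the proofs. Section \ref{sec:affine} explains the few changes needed when $L$ does not contain the origin.

\subsection{\textsf{The closure and its matroid.}}

Let $\kk$ be a field. We write $z_1,\dots,z_n$ for the coordinates on $\Aff^n$ and $S=\kk[x_1,\dots,x_n,y_1,\dots,y_n]$ for the homogeneous coordinate ring of $(\PP^1)^n$, so that $z_i=x_i/y_i$. The ring $S$ is $\ZZ^n$-graded by $\deg x_i=\deg y_i=e_i$. It also has a \emph{bigrading}, in which every $x_i$ has degree $(1,0)$ and every $y_i$ has degree $(0,1)$. Unless we say otherwise we use the $\ZZ^n$-grading. For $A\subseteq[n]$ put $e_A=\sum_{i\in A}e_i$ and $y_A=\prod_{i\in A}y_i$.

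A homogeneous element of $S$ of degree $a$ has the form $y^ag$, where $g\in\kk[z]$ has degree at most $a_i$ in $z_i$. The ideal of the closure is the graded ideal $I=I(\Lt)$ defined by
\begin{equation}\label{eq:def}
y^ag\in I\quad\Longleftrightarrow\quad g\in I(L).
\end{equation}
In particular, each $y_j$ is a nonzerodivisor on $S/I$.

Let $V$ be the space of linear forms in $I(L)$, and let $r=\dim V=\codim L$. The \emph{matroid} $M$ of $L$ is the column matroid of an $r\times n$ matrix whose rows are a basis of $V$. We write $\B$ for its set of bases. Its \emph{cocircuits} are the minimal supports of nonzero forms in $V$. Each cocircuit $D$ is the support of a form $f_D\in V$, unique up to scaling, and
\[
f_D^h=y_D\,f_D\in I
\]
is the corresponding \emph{homogenized cocircuit}. It has degree $e_D$.

\subsection{\textsf{The results.}}

A term order $\prec$ on $S$ gives a linear order on $[n]$, where $i<j$ if $x_iy_j\succ x_jy_i$. This order splits each basis $B$ into its internally active part $IA(B)$ and its internally passive part $IP(B)$; see Section \ref{sec:matroids} for this and the other matroid terminology. Put
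\[
P_B=\langle\, x_b : b\in IA(B)\,\rangle+\langle\, y_b : b\in IP(B)\,\rangle .
\]
The next three theorems are all due to Ardila and Boocher.

\begin{theorem}\label{thm:main}
Let $L\subset\Aff^n$ be a linear subspace of codimension $r$, with matroid $M$, and let $I=I(\Lt)$.
\begin{enumerate}[(a)]
\item The polynomials $f_D^h$ are a minimal generating set of $I$.
\item For every term order they are, up to scaling, the reduced Gr\"obner basis of $I$.
\item The variety $\Lt$ has $\ZZ^n$-multidegree $\sum_{B\in\B}\prod_{b\in B}t_b$.
\item It has bidegree $t^rh_M(s/t)$, where $h_M$ denotes the $h$-polynomial.
\item The number of initial ideals of $I$ is at most $r!\,|\B|$.
\item For every term order, $\ini_\prec I=\bigcap_{B\in\B}P_B$ is the primary decomposition of the initial ideal. Its Stanley--Reisner complex is the external activity complex $B_<(M^*)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:betti}
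Let $K$ be $I$ or any initial ideal of $I$. The nonzero $\ZZ^n$-graded Betti numbers of $S/K$ are indexed by the flats $F$ of $M$, and they are
\[
\beta_{r-\rk F,\;e_{[n]-F}}(S/K)=|\mu(F,\widehat 1)|.
\]
\end{theorem}

\begin{theorem}\label{thm:CM}
For every such $K$, the ring $S/K$ is Cohen--Macaulay.
\end{theorem}

Every linear order on $[n]$ comes from a lexicographic term order, so these statements imply Theorem \ref{thm:summary}.

\subsubsection{\textsf{An example.}}

Let $L\subset\Aff^4$ be given by $z_1+z_2+z_3=z_3-z_4=0$. The cocircuits are $123,124,34$ and the bases are $13,14,23,24,34$. For the order $1<2<3<4$, Theorem \ref{thm:main} says that
\[
\ini_\prec I=\langle x_1y_2y_3,\ x_1y_2y_4,\ x_3y_4\rangle
=\langle x_1,x_3\rangle\cap\langle x_1,y_4\rangle\cap\langle y_2,x_3\rangle\cap\langle y_2,y_4\rangle\cap\langle y_3,y_4\rangle .
\]
To see where the component $P_{23}=\langle y_2,x_3\rangle$ comes from, solve the equations of $L$ for $z_2$ and $z_3$:
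\[
z_2\mapsto -z_1-z_4,\qquad z_3\mapsto z_4 .
\]
This substitution moves $z_2$ up in the term order and moves $z_3$ down. Suppose that the leading monomial of $y^ag$ involves neither $y_2$ nor $x_3$. Then the leading term of $g$ has the largest possible power of $z_2$ and the smallest possible power of $z_3$. The substitution can only increase its lead over the other terms. So it cannot cancel, and $g\notin I(L)$. Lemma \ref{lem:subst} is this argument in general.

The flats are $\emptyset,12,3,4,1234$, and Theorem \ref{thm:betti} gives the shape of the minimal free resolution:
\[
0\to S(-e_{1234})^2\to S(-e_{34})\oplus S(-e_{124})\oplus S(-e_{123})\to S .
\]
The ranks have alternating sum $2-3+1=0$. In our proof, identities of this kind are the recursion that defines the M\"obius function.

\subsection{\textsf{Earlier proofs and related results.}}

Ardila and Boocher \cite{AB} compute the multidegree of $\Lt$ geometrically, describe the external activity complex using Crapo's partition of the Boolean lattice, and identify the initial ideal by a comparison of degrees due to Knutson and Miller. For the Betti numbers, they reduce modulo a regular sequence to the independence complex of $M^*$, apply Hochster's formula and Bj\"orner's computation of the homology of matroid complexes, and then rule out consecutive cancellations.

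Later proofs place the theorem inside a larger theory. Conca, De Negri, and Gorla \cite{CDG} recover parts of it from their theory of Cartwright--Sturmfels ideals, which is built on multigraded generic initial ideals. They get the Cohen--Macaulay property from Brion's theorem on multiplicity-free varieties \cite{Brion}. Huang and Larson \cite{HL} prove a criterion for universal Gr\"obner bases in terms of multidegrees, and note that it gives a simple proof of the Gr\"obner basis statement. Berget and Fink \cite{BF} treat pairs of linear spaces using Kempf collapsing and Cartwright--Sturmfels ideals. These methods apply to many other varieties, and some of them also give normality, which we do not address.

None of this machinery is used below. In particular, the multidegree is a consequence of our computation of the initial ideal and not an input to it. The two main steps are the substitution of Lemma \ref{lem:subst} and the pair of bounds in the proof of Theorem \ref{thm:betti}.

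Several ingredients have precedents. Following leading terms through a substitution is familiar from the theory of SAGBI bases \cite[Chapter 11]{Sturmfels}. The basis in Lemma \ref{lem:greedy} is a version of the classical greedy assignment of a basis to a subset \cite{Dawson}; a similar change of signs appears in the work of Scholten and Vinzant \cite{SV} on the affine charts of $\Lt$. Lemma \ref{lem:squarefree} uses the same two properties of the initial ideal as the regular sequence in \cite{AB}. Lemma \ref{lem:restrict} is the usual restriction of a multigraded resolution; compare \cite{GHP}. Once the initial ideal is known, we deduce parts (a), (d), and (e) of Theorem \ref{thm:main} as in \cite{AB}. For Stanley--Reisner rings of matroids, the M\"obius formula for the Betti numbers goes back to Stanley \cite{Stanley}; see also \cite{NPS}.

\section{\textsf{Background on matroids.}}\label{sec:matroids}

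We only need matroid notions that can be read off from the space $V$. A general reference is \cite{Oxley}.

\subsection{\textsf{Rank and flats.}}

For $F\subseteq[n]$, let $V_F$ consist of the forms in $V$ whose support is disjoint from $F$. The \emph{rank} $\rk F$ is the rank of the columns indexed by $F$, so
\begin{equation}\label{eq:rank}
\dim V_F=r-\rk F .
\end{equation}
The set $F$ is a \emph{flat} if every strictly larger set has larger rank. The largest flat is $\widehat 1=[n]$. The M\"obius function of the lattice of flats is determined by $\mu(\widehat 1,\widehat 1)=1$ and $\sum_{G\supseteq F}\mu(G,\widehat 1)=0$ for each flat $F\ne\widehat 1$, where $G$ runs over flats.

\subsection{\textsf{Activities and the $h$-polynomial.}}

Let $B$ be a basis of $M$. Row reduction gives a basis of $V$ of the form
\[
z_b-\lambda_b\qquad(b\in B),
\]
where each $\lambda_b$ involves only the variables $z_j$ with $j\notin B$. The support of $z_b-\lambda_b$ is the \emph{fundamental cocircuit} $D(B,b)$. It consists of the elements $j$ for which $(B-b)\cup j$ is a basis.

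Given a linear order on $[n]$, the element $b\in B$ is \emph{(internally) active} if $b=\min D(B,b)$, and \emph{passive} otherwise. The sets $IA(B)$ and $IP(B)$ of such elements are also the externally active and externally passive sets of the basis $[n]-B$ of the dual matroid $M^*$. The \emph{external activity complex} $B_<(M^*)$ of \cite{AB} has one facet for each $B\in\B$, namely
\[
\{x_j : j\notin IA(B)\}\cup\{y_j : j\notin IP(B)\}.
\]
This is the set of variables outside $P_B$, so the Stanley--Reisner ideal of $B_<(M^*)$ is $\bigcap_BP_B$ \cite[Theorem 1.7]{MS}.

The \emph{$h$-polynomial} is $h_M(q)=\sum_Z(q-1)^{r-|Z|}$, summed over the independent sets $Z$. Its expansion by activities is classical \cite{Crapo}; we include a proof by linear algebra. Call $j$ a \emph{pivot} of a space of forms if $j$ is the smallest element in the support of some nonzero form in it. By Gaussian elimination, the number of pivots equals the dimension of the space.

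\begin{lemma}\label{lem:pivots}
For each independent set $Z$ there is exactly one basis $B\supseteq Z$ with $B-Z\subseteq IA(B)$, and $B-Z$ is the set of pivots of $V_Z$. Consequently $h_M(q)=\sum_{B\in\B}q^{|IA(B)|}$.
\end{lemma}

\begin{proof}
The space $V_Z$ has $r-|Z|$ pivots. For any basis $B\supseteq Z$, it contains the forms $z_b-\lambda_b$ with $b\in B-Z$. If these elements $b$ are all active, they are therefore the pivots. Conversely, let $B$ be the union of $Z$ and the pivots. Then $|B|=r$ and $V_B=0$, so $B$ is a basis. For $b\in B-Z$ the element $\min D(B,b)$ is a pivot, so it lies in $B\cap D(B,b)=\{b\}$, and $b$ is active. For the last claim, expand $q^{|IA(B)|}=\sum_{A\subseteq IA(B)}(q-1)^{|A|}$ and put $Z=B-A$.
\end{proof}

\section{\textsf{Background on commutative algebra.}}\label{sec:algebra}

A term order extends uniquely to a total order on Laurent monomials that is compatible with multiplication. We write $\ini f$ for the leading monomial of a nonzero Laurent polynomial $f$, so $\ini(fg)=\ini f\cdot\ini g$. In this notation, $i<j$ means $z_i\succ z_j$.

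We use the following standard facts about a proper graded ideal $K\subset S$.
\begin{enumerate}[(F1)]
\item The rings $S/K$ and $S/\ini_\prec K$ have the same Hilbert function, and hence the same dimension and multidegree. A Gr\"obner basis of $K$ generates $K$ \cite[Chapter 15]{E}.
\item The multidegree of an intersection of distinct primes of equal codimension is the sum of their multidegrees. For a prime generated by variables it is a product with one factor for each generator. In the $\ZZ^n$-grading, $x_i$ and $y_i$ both contribute $t_i$. In the bigrading they contribute $s$ and $t$ respectively \cite[Section 8.5]{MS}.
\item The Betti number $\beta_{i,a}(S/K)=\dim\Tor_i^S(S/K,\kk)_a$ counts the basis elements of degree $a$ in the $i$th module of the minimal free resolution. It can also be computed from the Koszul complex of $S/K$ on all the variables \cite[Chapters 17 and 19]{E}.
\item We have $\Ext^i_S(S/K,S)=0$ for $i<\codim K$ \cite[Proposition 18.4 and Theorem 18.7]{E}.
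\item The minimal free resolution of $S/K$ has length at least $\codim K$, with equality exactly when $S/K$ is Cohen--Macaulay \cite[Section 19.3]{E}.
\end{enumerate}

\section{\textsf{Activities and the initial ideal.}}\label{sec:initial}

Fix a term order, and number the coordinates so that $z_1\succ\dots\succ z_n$. Let $J$ be the ideal generated by the monomials
\[
m_D=\ini f_D^h=x_{\min D}\;y_{D-\min D},\qquad D\text{ a cocircuit}.
\]

\begin{theorem}\label{thm:initial}
We have $J=\ini_\prec I=\bigcap_{B\in\B}P_B$. In particular, the $f_D^h$ generate $I$, and both $I$ and $J$ have codimension $r$.
\end{theorem}

Clearly $J\subseteq\ini_\prec I$. The next two lemmas give $\ini_\prec I\subseteq\bigcap_BP_B\subseteq J$, and the second sentence of the theorem then follows from (F1).

\begin{lemma}\label{lem:subst}
For every basis $B$ we have $\ini_\prec I\subseteq P_B$.
\end{lemma}

\begin{proof}
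Let $\varphi:\kk[z]\to\kk[z]$ send $z_b$ to $\lambda_b$ for $b\in B$ and fix the other variables. It kills the generators $z_b-\lambda_b$ of $I(L)$. By the definition of activity,
\[
\lambda_b\neq0\text{ and }\ini\lambda_b\succ z_b\ \text{ if $b$ is passive},\qquad
\lambda_b=0\text{ or }\ini\lambda_b\prec z_b\ \text{ if $b$ is active}.
\]
Let $f=y^ag\in S$ be nonzero and homogeneous, with $\ini f\notin P_B$. Since $I$ is graded, it suffices to prove that $f\notin I$, and by \eqref{eq:def} this will follow from $\varphi(g)\neq0$.

Write $\ini g=z^u$, so that $\ini f=x^uy^{a-u}$. Our assumption says that $u_b=a_b$ for passive $b$ and $u_b=0$ for active $b$. Hence $\varphi(z^u)\ne0$, and every other monomial $z^v$ of $g$ has $v_b\le u_b$ for passive $b$ and $v_b\ge u_b$ for active $b$. If $\varphi(z^v)\neq0$, then
\[
\frac{\ini\varphi(z^v)}{\ini\varphi(z^u)}
=\frac{z^v}{z^u}\prod_{b\in B,\ \lambda_b\neq0}\left(\frac{\ini\lambda_b}{z_b}\right)^{v_b-u_b}
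\preceq\frac{z^v}{z^u}\prec1,
\]
because every factor of the product is $\preceq1$. So the leading term of $\varphi(z^u)$ does not cancel in $\varphi(g)$.
\end{proof}

\begin{lemma}\label{lem:greedy}
A monomial $m$ that lies in every $P_B$ lies in $J$.
\end{lemma}

\begin{proof}
Give $j\in[n]$ the weight $w(j)=j$ if $y_j$ divides $m$, and $w(j)=-j$ otherwise. Choose a basis $B$ of minimum total weight. Since $m\in P_B$, there is an element $b\in B$ that is either passive with $y_b\mid m$ or active with $x_b\mid m$. Let $D=D(B,b)$. The weights are distinct and $b$ can be exchanged for any element of $D$, so
\[
w(j)>w(b)\qquad\text{for all }j\in D-b .
\]
If $b$ were passive, some $j\in D$ would satisfy $w(j)\le j<b=w(b)$, a contradiction. So $b=\min D$ and $x_b\mid m$. Each $j\in D-b$ now satisfies $w(j)>w(b)\ge-b>-j$, and hence $y_j\mid m$. Therefore $m_D=x_by_{D-b}$ divides $m$.
\end{proof}

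\section{\textsf{Proofs of the main theorems.}}\label{sec:proofs}

\subsection{\textsf{Equations and degrees.}}

All of Theorem \ref{thm:main} can be read off from Theorem \ref{thm:initial}.

\begin{proof}[Proof of (f).]
The $P_B$ are distinct primes of codimension $r$, so the decomposition in Theorem \ref{thm:initial} is irredundant. We saw in Section \ref{sec:matroids} that their intersection is the Stanley--Reisner ideal of $B_<(M^*)$.
\end{proof}

\begin{proof}[Proof of (a) and (b).]
By Theorem \ref{thm:initial}, the $f_D^h$ generate $I$ and are a Gr\"obner basis for every term order. Their degrees $e_D$ are pairwise incomparable. Hence none of them lies in the ideal generated by the others, and no term of one is divisible by a term of another.
\end{proof}

\begin{proof}[Proof of (c) and (d).]
The generators $f_D^h$ are homogeneous in both gradings, so (F1) and (F2) apply in both. The prime $P_B$ contributes $\prod_{b\in B}t_b$ to the multidegree and $s^{|IA(B)|}t^{r-|IA(B)|}$ to the bidegree. Now sum over $B$ and use Lemma \ref{lem:pivots}.
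\end{proof}

\begin{proof}[Proof of (e).]
By Lemma \ref{lem:pivots} with $Z=\emptyset$, the pivots of $V$ form a basis $B$. For each cocircuit $D$ the element $\min D$ is a pivot, so $\min D=\min(D\cap B)$. Thus $J$ is determined by $B$ and the order of its $r$ elements.
\end{proof}

\subsection{\textsf{Syzygies.}}

From now on $K$ denotes either $I$ or $J$; we treat them together. In both cases $K$ has one generator of degree $e_D$ for each cocircuit $D$.

\begin{lemma}\label{lem:squarefree}
If $\beta_{i,a}(S/K)\ne0$ then $a\in\{0,1\}^n$.
\end{lemma}

\begin{proof}
Let $R=S/K$ and fix $j\in[n]$. We claim that the Koszul complex of $R$ on $x_j,y_j$,
\begin{equation}\label{eq:koszul}
0\longrightarrow R_{a-2e_j}\xrightarrow{(-y_j,\;x_j)^{T}}R_{a-e_j}^{\,2}\xrightarrow{(x_j,\;y_j)}R_a\longrightarrow0,
\end{equation}
is exact in every degree $a$ with $a_j\ge2$. This suffices: in such a degree, the Koszul complex on all $2n$ variables is the total complex of a bounded double complex whose rows are direct sums of these exact complexes, so it is exact too.

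Let $K=J$ and $T=\kk[x_j,y_j]$. As a $T$-module, $R$ is the direct sum of the cyclic modules $Tm$, where $m\notin J$ is a monomial in the other variables. Each $m_D$ has total degree at most one in $x_j,y_j$, so the annihilator of $m$ in $T$ is generated by a subset of $\{x_j,y_j\}$. Some prime $P_B$ does not contain $m$. It then contains this annihilator, and it does not contain both $x_j$ and $y_j$. So $Tm$ is a copy of $T$, $T/\langle x_j\rangle$, or $T/\langle y_j\rangle$. For these three modules the Koszul homology $\Tor^T(-,\kk)$ lies in degrees $0$ and $1$, which proves the claim for $J$.

For $K=I$, the spaces in \eqref{eq:koszul} have the same dimensions as for $J$, by (F1). The first map is injective because $y_j$ is a nonzerodivisor, and the second is surjective because $a_j>0$. Counting dimensions gives exactness in the middle.
\end{proof}

Let $(C,\partial)$ be the minimal free resolution of $S/K$, and choose a homogeneous basis of each $C_i$. By Lemma \ref{lem:squarefree}, each basis element $\varepsilon$ has degree $e_{[n]-F}$ for some set $F$, which we call its \emph{label}. Since $\partial$ preserves degrees and its entries have no constant term,
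\begin{equation}\label{eq:labels}
\text{every label occurring in $\partial\varepsilon$ strictly contains the label of $\varepsilon$.}
\end{equation}
For $F\subseteq[n]$, the basis elements whose labels contain $F$ therefore span a subcomplex $C^F$. Let $K_F$ be the ideal generated by those generators of $K$ whose cocircuits are disjoint from $F$.

\begin{lemma}\label{lem:restrict}
The complex $C^F$ is a minimal free resolution of $S/K_F$. The ideal $K_F$ depends on $F$ only through $V_F$, and it has codimension $r-\rk F$.
\end{lemma}

\begin{proof}
Let $S'=\kk[x_j,y_j : j\notin F]$. The graded pieces of $C$ whose degrees vanish on $F$ form a minimal free resolution of $S'/(K\cap S')$ over $S'$. Tensoring it with the free $S'$-module $S$ gives $C^F$, and $(K\cap S')S=K_F$.

The cocircuits disjoint from $F$ are the minimal supports of nonzero forms in $V_F$. Apply Theorem \ref{thm:initial} to the linear space cut out by $V_F$. It shows that $K_F$ is the ideal of the closure of that space if $K=I$, and its initial ideal if $K=J$. The codimension is $\dim V_F=r-\rk F$.
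\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:betti}.]
Let $\varepsilon$ be a basis element of $C_i$ with label $F$. We make three observations.

\emph{The set $F$ is a flat.} Otherwise there is a set $G\supsetneq F$ of the same rank, and $V_G=V_F$ by \eqref{eq:rank}. Then $C^G\subseteq C^F$ are minimal resolutions of the same module, so they have the same ranks. But $\varepsilon$ is a basis element of $C^F$ and not of $C^G$.

\emph{We have $i\le r-\rk F$.} By minimality, a basis element of positive homological degree has nonzero boundary. Starting from $\varepsilon$ and applying \eqref{eq:labels} $i$ times, we get a chain of flats $F\subsetneq F_1\subsetneq\dots\subsetneq F_i$. Their ranks strictly increase and are at most $r$.

\emph{We have $i\ge r-\rk F$.} Let $\varepsilon^*:C^F_i\to S$ be the map that takes the coefficient of $\varepsilon$. All labels in $C^F$ contain $F$, so $\varepsilon^*\circ\partial=0$ on $C^F_{i+1}$ by \eqref{eq:labels}. Thus $\varepsilon^*$ is a cocycle in $\operatorname{Hom}_S(C^F,S)$. It is not a coboundary, since it takes the value $1$, while the entries of $\partial$ have no constant term. Hence $\Ext^i_S(S/K_F,S)\ne0$, and (F4) gives $i\ge\codim K_F=r-\rk F$.

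\medskip
So every label is a flat $F$, and it occurs only in homological degree $r-\rk F$. Let $\beta_F$ be the number of basis elements with this label. Then $\beta_{\widehat 1}=1$, since $C_0=S$. For a flat $F\neq\widehat 1$ we have $K_F\ne0$, so the $S$-module $S/K_F$ has rank zero. The ranks in its resolution $C^F$ then have alternating sum zero:
\[
\sum_{G\supseteq F}(-1)^{r-\rk G}\beta_G=0 .
\]
This is the recursion defining the M\"obius function. Hence $(-1)^{r-\rk F}\beta_F=\mu(F,\widehat 1)$.

Finally, $\beta_F\neq0$ for every flat $F$. Indeed, by (F5) the complex $C^F$ has a basis element in homological degree $r-\rk F$. Its label is a flat of rank $\rk F$ containing $F$, so it is $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CM}.]
We have just seen that $C$ has length $r=\codim K$. Apply (F5).
\end{proof}

\section{\textsf{The case of affine subspaces.}}\label{sec:affine}

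Ardila and Boocher extend their results to a nonempty affine subspace $L\subset\Aff^n$ of codimension $r$. Our proof covers this case as well.

Let $V$ now be the $r$-dimensional space of polynomials of degree at most one in $I(L)$. We regard them as linear forms in $z_0=1,z_1,\dots,z_n$. This space defines a matroid $M_{hom}$ on $\{0,1,\dots,n\}$, and we put $M=M_{hom}\backslash0$ and $M'=M_{hom}/0$. Thus $M$ is the matroid of the linear parts of the elements of $V$, and it has rank $r$ because $1\notin V$. The matroid $M'$ is that of the subspace $V'\subseteq V$ of forms with no constant term. We write $r'$ and $\rk'$ for its rank and rank function.

For cocircuits $D$ and bases $B$ of $M$, define $f_D$, $f_D^h=y_Df_D$, and $\lambda_b$ as before. Now $f_D$ and $\lambda_b$ may have constant terms. A term order gives a linear order on $\{0,1,\dots,n\}$, where $i$ precedes $j$ if $z_i\succ z_j$. We call $b\in B$ active if $\ini(z_b-\lambda_b)=z_b$, which is to say that $b$ is internally active when $B$ is viewed as a basis of $M_{hom}$. We define $P_B$ accordingly.

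We also need one evaluation of Las Vergnas's Tutte polynomial of the morphism $M\to M'$ \cite{LV}. By its definition,
\[
T_{M\to M'}(q,1,0)=\sum_Z(q-1)^{r-|Z|},
\]
summed over the independent sets $Z$ of $M$ with $r'-\rk'Z=r-\rk Z$.

\begin{theorem}[Ardila--Boocher \cite{AB}]
With these conventions, the following hold for an affine subspace $L$.
\begin{enumerate}[(i)]
\item Theorem \ref{thm:main}(a,b,c), the decomposition $\ini_\prec I=\bigcap_{B\in\B}P_B$, and Theorems \ref{thm:betti} and \ref{thm:CM} remain true.
\item The number of initial ideals of $I$ is at most $r!$ times the number of bases of $M_{hom}$.
\item The bidegree of $\ini_\prec I$ is $t^rh_M(s/t)$ if $x_j\succ y_j$ for all $j$, and is $t^rT_{M\to M'}(s/t,1,0)$ if $x_j\prec y_j$ for all $j$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (i).]
Number the coordinates so that $z_1\succ\dots\succ z_n$; the monomial $z_0=1$ may fall anywhere in this list. The leading monomial $m_D$ of $f_D^h$ is now either $x_{\min D}\,y_{D-\min D}$ or $y_D$. Lemma \ref{lem:subst} and its proof are unchanged. In Lemma \ref{lem:greedy} there is one new case: $b=\min D$ may be passive because $\ini f_D=1$. Then $y_b\mid m$, so $w(j)\ge w(b)>0$ for all $j\in D$, and $m_D=y_D$ divides $m$. This proves Theorem \ref{thm:initial} for $L$. The proofs of the listed statements in Section \ref{sec:proofs} then apply word for word, with supports taken in $[n]$.
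\end{proof}

\begin{proof}[Proof of (ii).]
The pivots of $V$ form a basis of $M_{hom}$, which contains the index of the leading monomial of every $f_D$. This basis and the order of its elements therefore determine every $m_D$.
\end{proof}

\begin{proof}[Proof of (iii).]
By (i) and (F2), the bidegree is $t^r\sum_{B\in\B}q^{|IA(B)|}$ with $q=s/t$. Apply the first statement of Lemma \ref{lem:pivots} to $M_{hom}$, and keep only the bases that avoid $0$. This gives $\sum_{B\in\B}q^{|IA(B)|}=\sum_Z(q-1)^{r-|Z|}$, summed over the independent sets $Z$ of $M$ for which $0$ is not a pivot of $V_Z$.

If $x_j\succ y_j$ for all $j$, then $0$ comes last. It is never a pivot because $1\notin V$, and the sum is $h_M(q)$. If $x_j\prec y_j$ for all $j$, then $0$ comes first. It fails to be a pivot exactly when $V_Z=V'_Z$, which by \eqref{eq:rank} means that $r-\rk Z=r'-\rk'Z$. The sum is then $T_{M\to M'}(q,1,0)$.
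\end{proof}

\end{document}
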